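\documentclass[11pt,letterpaper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}

\begin{document}

\title{A short proof of the Olshanskii--Osin embedding theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of a theorem of Olshanskii and Osin: a group $H$ with a length function of at most exponential growth is a bi-Lipschitz subgroup of a finitely generated group $G$ that inherits solvability, amenability, and similar properties from $H$. The group $G$ is generated by four explicit permutations, and a single estimate on closed paths controls both the metric and the algebraic structure. The proof also shows that the abelian normal subgroup in the original statement can be taken to be trivial.
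\end{abstract}

\section{Introduction}

By a classical theorem of Higman, B.H. Neumann, and H. Neumann \cite{HNN}, the subgroups of finitely generated groups are exactly the countable groups. One may ask how much of the algebra of a countable group, and how much of its geometry, can survive such an embedding. On the algebraic side, B.H. Neumann and H. Neumann \cite{NN} used wreath products to preserve solvability, and their method was refined by P. Hall \cite{H61}.

The geometric side concerns \emph{length functions} on a group $H$. These are maps $\ell\colon H\to\{0,1,2,\dots\}$ that vanish only at the identity and satisfy $\ell(h^{-1})=\ell(h)$ and $\ell(hh')\le \ell(h)+\ell(h')$. The group $H$ has \emph{at most exponential growth} with respect to $\ell$ if, for some constant $a$,
\begin{equation}\label{growth}
\#\{h\in H\mid \ell(h)\le n\}\le a^n\qquad\text{for all } n\ge 1.
\end{equation}
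We always take $a$ to be an integer, $a\ge 2$. Olshanskii \cite{Ols} showed by small cancellation methods that, up to bi-Lipschitz equivalence, such functions are precisely the restrictions to $H$ of word lengths $|\cdot|_X$ of finitely generated overgroups.

Olshanskii and Osin \cite[Theorem 1.1]{OO} obtained both kinds of control at once. The purpose of this note is to give a much shorter proof of their theorem, in the following slightly stronger form. As in \cite{OO}, we write $K\in\mathcal E(H)$ if each finitely generated subgroup of $K$ is isomorphic to a subgroup of $H^m$ for some finite $m$.

\begin{thm}\label{main}
Let $\ell$ be a length function on a group $H$ satisfying (\ref{growth}). Then $H$ is a subgroup of a group $G$ with a generating set $X$ of four elements such that:
\begin{enumerate}
\item[(a)] $\frac1{4a+12}|h|_X\le \ell(h)\le |h|_X$ for all $h\in H$;
\item[(b)] $G$ has a normal subgroup $N\in \mathcal E(H)$ with $G/N$ solvable of derived length at most $3$.
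\end{enumerate}
\end{thm}

In place of (b), the original statement asks for a normal series $G_1\lhd G_2\lhd G$ with $G_1$ abelian, $G_1\cap H=\{1\}$, $G_2/G_1\in\mathcal E(H)$, and $G/G_2$ solvable of derived length at most $3$. It follows by taking $G_1=\{1\}$ and $G_2=N$. Thus we recover the corollaries drawn from that statement in \cite{OO}, including the one below. The bound $d+3$ improves on the bound $d+4$ given by \cite{OO} and used in \cite{DO}.

\begin{cor}\label{cor}
Let $H$ and $G$ be as in Theorem \ref{main}. If $H$ is solvable of derived length $d$, then $G$ is solvable of derived length at most $d+3$. Amenability, elementary amenability, and the existence of a non-trivial identity also pass from $H$ to $G$.
\end{cor}

Our proof keeps the general plan of \cite{NN,H61,OO}: the elements of $H$ are stored at sparse points of an auxiliary group and retrieved by commutators. We take three further ideas from \cite{OO}. These are to store $h$ at distance $O(\ell(h))$ from the identity in $\Z\,{\rm wr}\,\Z$, to store it as a step function, and to recognize groups in $\mathcal E(H)$ by Lemma \ref{range}. Our sparseness condition is a quantitative form of the \emph{spreading} condition of Bartholdi and Erschler \cite[Definition 3.1]{BE}.

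The difficulty in this plan is the inequality $\ell(h)\le|h|_X$. Once the point storing $h$ has been reached, applying one generator $n$ times produces $h^n$ at a cost of only $n$. In \cite{OO} this is overcome by an additional wreath product, a weighted Magnus embedding, and a cancellation graph argument based on the Remeslennikov--Sokolov identity; parallelogram-free sets are then used to obtain the normal series. We need none of these tools. The new idea is to write $h$ on the edges of the grid $\Z^2$ that cross a ray, and to allow only motion across that ray at the point storing $h$. A visit to this point then yields at most one factor $h^{\pm1}$, however long it lasts, and the journey to the next point pays for that factor. The resulting estimate (Lemma \ref{loop}) gives both the inequality $\ell(h)\le |h|_X$ and the inclusion $N\in\mathcal E(H)$. The proof of Theorem \ref{main} uses no outside results.

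The number $3$ in (b) cannot be lowered to $1$. Otherwise $\mathbb Q$, which has a length function satisfying (\ref{growth}) (see Section 4), would embed in a finitely generated metabelian group, and such groups are residually finite \cite{H59}. We do not know the answer in the remaining case.

\begin{prob}
Can $G/N$ be made metabelian in Theorem \ref{main}, with some finite $X$ and some positive constant in (a)?
\end{prob}

\section{Preliminary results}

Fix $H$, $\ell$, and $a$ as in Theorem \ref{main}. Groups act on the right, so the letters of a word are applied from left to right. We put $[x,z]=xzx^{-1}z^{-1}$.

\paragraph{Separated points in a metabelian group.}
Let $M=\Z\,{\rm wr}\,\Z$ be the restricted wreath product, a metabelian group, with its standard generating set $S=\{s,t\}$. An element of $M$ consists of a finitely supported function $\Z\to\Z$ (the \emph{lamps}) and an integer (the \emph{cursor}), both zero for the identity. Right multiplication by $t$ moves the cursor one step to the right, and right multiplication by $s$ adds $1$ to the lamp at the cursor.

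\begin{lem}\label{points}
There are elements $p_h\in M$, $h\in H$, such that $p_1=1$,
$$
|p_h|_S\le (a+2)\ell(h),\qquad\text{and}\qquad |p_h^{-1}p_{h'}|_S\ge \ell(h)+\ell(h')\quad\text{whenever } h\ne h'.
$$
In particular, these elements are pairwise distinct.
\end{lem}

\begin{proof}
Number the elements of $H$ by $0,1,2,\dots$ in order of non-decreasing length. If $\ell(h)=n$, then the number of $h$ is less than $a^n$ by (\ref{growth}). Write it as $\sum_{r<n}\alpha_ra^r$ with digits $0\le \alpha_r<a$, and set
$$
p_h=(s^{\alpha_0}t)(s^{\alpha_1}t)\cdots(s^{\alpha_{n-1}}t)\,t^{-2n}.
$$
This word has length at most $(a+2)n$ and is empty for $h=1$. The lamps of $p_h$ display the digits at the positions $0,\dots,n-1$, and its cursor is at $-n$. If $h\ne h'$, the lamps of $p_h$ and $p_{h'}$ differ at some non-negative position. On any path from $p_h$ to $p_{h'}$, the cursor must go from $-\ell(h)$ to that position and then to $-\ell(h')$. This takes at least $\ell(h)+\ell(h')$ steps.
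\end{proof}

\paragraph{Functions with finitely many values.}
The next observation comes from \cite{OO}; we include its proof.

\begin{lem}\label{range}
Let $\Omega$ be a set and let $K\le H^\Omega$. If every function in $K$ takes finitely many values, then $K\in\mathcal E(H)$.
\end{lem}

\begin{proof}
Given finitely many elements of $K$, partition $\Omega$ into finitely many sets $\Omega_1,\dots,\Omega_m$ on which they are all constant. The subgroup they generate lies in the group of functions constant on each $\Omega_r$, which is isomorphic to $H^m$.
\end{proof}

\section{Proof of the main theorem}

\paragraph{The construction.}
Let $\Omega=M\times \Z^2$. We write points of $\Omega\times H$ as $(u,i,j,k)$, where $u\in M$, $(i,j)\in\Z^2$, and $k\in H$. The group $M$ acts faithfully on this set by right multiplication on $u$, and we regard its elements as permutations. Put
$$
\e(i,j)=\begin{cases}1&\text{if } i>0 \text{ and } j=0,\\ 0&\text{otherwise.}\end{cases}
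$$
Define two more permutations $x$ and $y$ by
\begin{align*}
(1,i,j,k)\,x&=(1,\,i+1,\,j,\,k),\\
(p_h,i,j,k)\,y&=(p_h,\,i,\,j+1,\,kh^{\e(i,j)})\qquad (h\in H);
\end{align*}
each of them fixes all points not covered by its formula. Let $G$ be the group generated by $X=\{s,t,x,y\}$.

Each generator, and hence each $g\in G$, acts by a formula
$$
(\omega,k)\,g=(\omega\bar g,\;kf_g(\omega)),
$$
where $\bar g$ is a permutation of $\Omega$ and $f_g\in H^\Omega$. Let $N$ be the kernel of the homomorphism $g\mapsto\bar g$. Then $g\mapsto f_g$ is an injective homomorphism $N\to H^\Omega$.

For $h\in H$, let $\delta_h$ be the permutation that sends $(1,0,0,k)$ to $(1,0,0,kh)$ for every $k\in H$ and fixes all other points. The map $h\mapsto\delta_h$ is an injective homomorphism, and it will be our embedding.

\paragraph{The proof.}
We begin by writing $\delta_h$ as a short word.

\begin{lem}\label{upper}
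For every $h\in H$ we have $\delta_h=[x,\,p_hyp_h^{-1}]$. Consequently, $\delta_h\in N$ and $|\delta_h|_X\le(4a+12)\ell(h)$.
\end{lem}

\begin{proof}
Let $z=p_hyp_h^{-1}$. Since $z$ preserves the coordinate $u$ and $x$ fixes all points with $u\ne1$, the commutator $[x,z]$ also fixes these points. For $u=1$ we have $(1,i,j,k)z=(1,i,j+1,kh^{\e(i,j)})$. So $[x,z]$ takes $(i,j)$ around a unit square, and
$$
(1,i,j,k)\,[x,z]=(1,\,i,\,j,\,kh^{\e(i+1,j)-\e(i,j)}).
$$
The exponent is $1$ if $i=j=0$ and is $0$ otherwise. Hence $[x,z]=\delta_h$. For $h\ne 1$, Lemma \ref{points} gives $|\delta_h|_X\le 4|p_h|_S+4\le(4a+12)\ell(h)$. For $h=1$ the bound is trivial.
\end{proof}

\begin{lem}\label{loop}
If $g\in N$, then $\ell(f_g(\omega))\le|g|_X$ for every $\omega\in\Omega$.
\end{lem}

\begin{proof}
Apply the letters of a shortest word for $g$, one at a time, to the point $(\omega,1)$. At the end the coordinates $u,i,j$ have their initial values and $k=f_g(\omega)$. Call a step a \emph{move} if it changes $(i,j)$. The other steps change none of $i,j,k$. Every move is made while $u=p_h$ for some $h\in H$; we call it a move \emph{at $h$}. Split the sequence of moves into maximal blocks of consecutive moves at the same element. Let $h_1,\dots,h_m$ be the elements corresponding to the blocks, so that $h_r\ne h_{r+1}$.

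We claim that \emph{a block at $h$ multiplies $k$ by $1$, $h$, or $h^{-1}$, and that the factor is $1$ if $j$ has the same value before and after the block}. For $h=1$ this is clear, since moves at $1$ do not change $k$. If $h\ne1$, then $p_h\ne1$, so all moves in the block are made by $y^{\pm1}$ and $i$ stays constant. If $i\le0$, then $k$ does not change. If $i>0$, then $k$ is multiplied by $h$ when $j$ passes from $0$ to $1$, by $h^{-1}$ when $j$ passes from $1$ to $0$, and is otherwise unchanged. These two kinds of passage alternate, and they occur equally often if $j$ returns to its initial value. The claim follows.

If $m\le1$, the claim gives $f_g(\omega)=1$, because $j$ does return to its initial value. Suppose that $m\ge2$. Between the blocks numbered $r$ and $r+1$, the coordinate $u$ travels from $p_{h_r}$ to $p_{h_{r+1}}$. By Lemma \ref{points}, this uses at least $\ell(h_r)+\ell(h_{r+1})$ letters from $S^{\pm1}$. Together with the claim, this gives
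$$
\ell(f_g(\omega))\le\sum_{r=1}^m\ell(h_r)\le\sum_{r=1}^{m-1}\big(\ell(h_r)+\ell(h_{r+1})\big)\le|g|_X.
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Identify $h\in H$ with $\delta_h\in N$. The first inequality in (a) is contained in Lemma \ref{upper}. The second is Lemma \ref{loop} for $g=\delta_h$ and $\omega=(1,0,0)$.

For $g\in N$, Lemma \ref{loop} shows that all values of $f_g$ lie in the finite set $\{h\in H\mid\ell(h)\le|g|_X\}$. Hence $N\in\mathcal E(H)$ by Lemma \ref{range}. Finally, $G/N$ acts faithfully on $M\times\Z^2$ by permutations of the form
$$
(u,v)\mapsto(ub,\;v+\tau(u)),\qquad b\in M,\quad \tau\colon M\to\Z^2,
$$
since the generators have this form. Sending such a permutation to $b$ defines a homomorphism $G/N\to M$ with abelian kernel. As $M$ is metabelian, $G/N$ is solvable of derived length at most $3$. This proves (b).
\end{proof}

\section{Applications}

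\paragraph{Inherited properties.}
The passage from $H$ to $G$ is now routine and goes as in \cite{OO}.

\begin{proof}[Proof of Corollary \ref{cor}]
Since $N\in\mathcal E(H)$, every identity of $H$ holds in $N$. Moreover, $N$ contains the third derived subgroup of $G$. This gives the bound $d+3$. If $w$ is a non-trivial identity of $H$, we obtain a non-trivial identity of $G$ by substituting into $w$ copies of the third derived word in disjoint sets of variables. The classes of amenable and of elementary amenable groups contain all abelian groups and are closed under subgroups, extensions, and directed unions \cite{Cho}. So if either class contains $H$, it contains $N$ and then $G$.
\end{proof}

\paragraph{Countable groups.}
Theorem \ref{main} applies to every countable group $H=\{g_1,g_2,\dots\}$. Indeed, give the letters $g_n^{\pm1}$ weight $n$, and let $\ell(h)$ be the least total weight of a word representing $h$. There are $2\cdot3^{n-1}$ words of weight $n\ge1$, so (\ref{growth}) holds with $a=3$. In particular, every countable amenable (respectively, elementary amenable) group is a subgroup of a $4$-generated group with the same property.

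\end{document}
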